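\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\expo}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}_1}
\newcommand{\CC}{\mathcal{C}}

\title{Entropy dissipation for the uniform reshuffling model:\\ a proof with two test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the mean-field equation of the uniform reshuffling model, in which two agents pool their money and split it at random. Cao, Jabin and Motsch showed that the relative entropy of a solution is bounded by a power of its dissipation $D$, provided that the initial datum has an exponential moment and that $t\geq C\log(1/D)$. We give a short proof of their theorem by inserting two explicit test functions into Young's inequality. The proof uses only a second moment, works at all times, and gives the exponent $1/2$. As a complement, we obtain the exponent $1$ and exponential decay of the entropy for data with finite entropy, an exponential moment and a negative moment.
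\end{abstract}

\section{Introduction}

One aim of econophysics is to explain distributions of wealth by simple rules of exchange, much as kinetic theory explains distributions of velocities by collisions. The \emph{uniform reshuffling model} \cite{DY}, also known as Ulam's redistribution problem \cite{BM}, is a basic example. When two agents with fortunes $X$ and $Y$ meet, they perform the exchange
\begin{equation}\label{rule}
(X,Y)\leadsto\big(U(X+Y),\,(1-U)(X+Y)\big),\qquad U\sim\mathrm{Uniform}[0,1].
\end{equation}
In an infinite population, the density of wealth $q(t,x)$ solves
\begin{equation}\label{PDE}
\partial_t q=Q_+[q]-q,\qquad
Q_+[q](x)=\int_{\R_+^2}\frac{\mathbf 1_{[0,k+\ell]}(x)}{k+\ell}\,q(k)\,q(\ell)\dd k\dd\ell .
\end{equation}
We normalize the mean wealth to $1$, so that the equilibrium is $\expo^{-x}$.

Convergence to this equilibrium is exponentially fast in Wasserstein and Fourier metrics \cite{DMT,MT}, and the relative entropy $H$ decreases under $Q_+$ \cite{Apenko}. The main result of Cao, Jabin and Motsch \cite[Theorem 5]{CJM} compares $H$ with its dissipation $D$, both defined in section \ref{sec:main}. If $\int\expo^{\lambda_0x}q(0,x)\dd x<\infty$ for some $\lambda_0\in(0,1)$, then there are $C,\theta>0$ such that
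\begin{equation}\label{CJM}
H[q(t)]\leq C\,D[q(t)]^\theta\qquad\text{whenever }t\geq C\log\frac1{D[q(t)]}.
\end{equation}
Their proof, the only one we know of, is inspired by work on the Becker--D\"oring equations \cite{JN,CEL}. It introduces $h=Q_+[q]$ and its tail $m(x)=\int_x^\infty h$, and estimates in turn
\[
\int q\log\frac qm,\qquad \int h\log\frac hm=H[h],\qquad H[q].
\]
Thus $q$ and $h$ have to be exchanged twice inside a relative entropy, and most of the work goes into justifying this. The ten lemmas and corollaries of \cite[sections 4.3--4.4]{CJM} provide rules for switching entropies, propagation of exponential moments, and pointwise upper and lower bounds. The lower bounds rely on Wasserstein convergence and cause the restriction on $t$.

In the present work we never exchange $q$ and $h$. We write
\begin{equation}\label{split}
H[q]=\int q\log\frac qm+\Big(1+\int q\log m\Big)
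\end{equation}
and bound each term by one application of Young's inequality. The second term is harmless because $m(Z)$ is uniform on $[0,1]$ when $Z$ has density $h$, so that $\int h\,m^a=1/(1+a)$ whatever $q$ is. None of the ten auxiliary results is needed, nor any prior knowledge of convergence. The outcome is \eqref{CJM} with $\theta=1/2$, for all $t\geq0$ and all data with a finite second moment.

Several ingredients come from \cite[section 4.2]{CJM}: the functions $g,h,m$, the lower bound \eqref{jensen} on $D$, the use of a weight in the second variable to compare $q$ with $m$, and the identity $\int h\log m=-1$. Testing a relative entropy against a function is the easy half of the Donsker--Varadhan formula \cite{DV}. Paying for the truncation of a weight with a moment is a usual device for the Boltzmann equation \cite{Villani}. Every property of the model that we use is proved below.

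The paper proceeds as follows. Section \ref{sec:pde} recalls standard facts about \eqref{PDE}. Section \ref{sec:entropy} states and proves the main theorem. Section \ref{sec:expo} and the appendix, which play no part in that proof, show that a third test function gives exponential decay of the entropy.

\section{Basic properties of the limit PDE}\label{sec:pde}

We describe a single exchange in section \ref{sec:pair}. In section \ref{sec:bounds} we deduce that the second moment and the entropy stay bounded in time.

\subsection{Pairwise distribution and entropy}\label{sec:pair}

Let $\PP$ be the set of probability densities on $\R_+$ with mean $1$. For $b,c\geq0$ put
\[
\Phi(b,c)=b\log\frac bc-b+c\in[0,\infty],
\]
with $\Phi(0,c)=c$, and $\Phi(b,0)=\infty$ if $b>0$. This function is convex in each variable. The relative entropy of $q\in\PP$ is
\[
H[q]=\int q\log\frac{q}{\expo^{-x}}=\int\Phi(q,\expo^{-x})=1+\int q\log q\in[0,\infty].
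\]
The negative part of $q\log q$ is integrable, since $q\log q\geq-xq-\expo^{-x}$.

Given $q\in\PP$, define
\begin{gather*}
f(x,y)=q(x)\,q(y),\qquad g(\lambda)=\frac1\lambda\int_0^\lambda q(z)\,q(\lambda-z)\dd z,\\
h(x)=\int_0^\infty g(x+y)\dd y,\qquad m(x)=\int_0^\infty y\,g(x+y)\dd y=\int_x^\infty h(z)\dd z .
\end{gather*}
In integrals over $\R_+^2$, the letter $g$ stands for $g(x+y)$. If the pair $(X,Y)$ has density $f$ before the exchange \eqref{rule}, it has density $g$ afterwards, and both marginals of $g$ equal $h=Q_+[q]$. Computing the moments of $U(X+Y)$ gives
\begin{equation}\label{moments}
h\in\PP,\qquad \int x^2h=\frac23\Big(1+\int x^2q\Big).
\end{equation}
In particular, when $M\geq2$, the bound $\int x^2q\leq M$ implies $\int x^2h\leq M$. Moreover,
\begin{equation}\label{m}
m(0)=1,\qquad m'=-h,\qquad \int m=\int x\,h=1 .
\end{equation}
Finally, $m(x)=\mathbb P(U(X+Y)>x)$ is positive whenever $\mathbb P(X>x)$ is. Hence $m>0$ almost everywhere on $\{q>0\}$.

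The following form of the $H$-theorem, with its proof, is due to Apenko \cite{Apenko}.

\begin{lemma}\label{lem:H}
For $q\in\PP$ we have $H[h]\leq H[q]$. More precisely,
\begin{equation}\label{Htheorem}
2H[h]+\iint\Phi\big(g,\,h(x)h(y)\big)\leq 2H[q].
\end{equation}
\end{lemma}

\begin{proof}
Since the marginals of $g$ equal $h$, the left side is $\iint\Phi(g,\expo^{-x-y})$. The right side is $\iint\Phi(f,\expo^{-x-y})$. On each segment $x+y=\lambda$, the exponential is constant and $g$ is the average of $f$, so Jensen's inequality applies.
\end{proof}

\subsection{Propagation of bounds}\label{sec:bounds}

By a solution of \eqref{PDE} we mean a curve of probability densities, continuous in $L^1$, such that
\begin{equation}\label{duhamel}
q(t)=\expo^{-t}q(0)+\int_0^t\expo^{s-t}\,Q_+[q(s)]\dd s .
\end{equation}
This includes the classical solutions considered in \cite{CJM}.

\begin{lemma}\label{lem:invariant}
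Let $\CC$ be a convex set of probability densities, closed in $L^1$, with $Q_+[\CC]\subset\CC$. If $q(0)\in\CC$, then $q(t)\in\CC$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Let $q_n$ be the Picard iterates of \eqref{duhamel}, starting from the constant curve $q(0)$. The weights in \eqref{duhamel} have total mass $1$, so $q_n(t)\in\CC$ by induction. On probability densities,
\[
\|Q_+[p]-Q_+[\tilde p]\|_{L^1}\leq\|p\otimes p-\tilde p\otimes\tilde p\|_{L^1}\leq2\,\|p-\tilde p\|_{L^1}.
\]
Therefore $\|q_n(t)-q(t)\|_{L^1}\leq2\,(2t)^n/n!\to0$.
\end{proof}

\begin{corollary}\label{cor:bounds}
Let $q(0)\in\PP$ satisfy $\int x^2q(0)\leq M$, where $2\leq M<\infty$. Then for all $t\geq0$,
\[
q(t)\in\PP,\qquad\int x^2q(t)\leq M,\qquad H[q(t)]\leq H[q(0)].
\]
\end{corollary}

\begin{proof}
These conditions define a convex set, which is stable under $Q_+$ by \eqref{moments} and Lemma \ref{lem:H}. It is closed: the two inequalities pass to $L^1$ limits by Fatou's lemma, and the mean does so because the second moments are bounded.
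\end{proof}

\section{Entropy dissipation}\label{sec:entropy}

The theorem is stated in section \ref{sec:main}. Section \ref{sec:dual} turns the dissipation into an inequality for test functions. Section \ref{sec:two}, the heart of the argument, chooses these functions, and section \ref{sec:proof} concludes.

\subsection{Main result}\label{sec:main}

As in \cite{CJM}, the dissipation of $H[q]=\int q\log(q/\expo^{-x})$ is
\[
D[q]=\int_{\R_+^3}\frac{\mathbf 1_{[0,k+\ell]}(x)}{k+\ell}\,\big(q(x)q(k+\ell-x)-q(k)q(\ell)\big)\log\frac{q(x)q(k+\ell-x)}{q(k)q(\ell)}\dd k\dd\ell\dd x .
\]
Here $(b-c)\log(b/c)$ means $\Phi(b,c)+\Phi(c,b)$, so $D[q]\in[0,\infty]$ is always defined.

\begin{theorem}\label{main}
Let $q$ solve \eqref{PDE} with $q(0)\in\PP$, and assume that $M=\max\big(2,\int x^2q(0,x)\dd x\big)$ is finite. Then there is a constant $C>0$ such that
\begin{equation}\label{EEP}
\int_0^\infty q(t,x)\log\frac{q(t,x)}{\expo^{-x}}\dd x\leq C\,D[q(t)]^{1/2}\qquad\text{for all }t\geq0 .
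\end{equation}
If $H[q(0)]<\infty$, one can take $C=\frac12\sqrt M\,\max(5,H[q(0)])$. Otherwise both sides are infinite at all times.
\end{theorem}

An exponential moment implies a second moment, so Theorem \ref{main} contains \eqref{CJM}.

\subsection{A dual bound for the dissipation}\label{sec:dual}

We use Young's inequality in the form
\begin{equation}\label{young}
b\log u\leq\Phi(b,c)+c\,(u-1),\qquad b,c,u\geq0,
\end{equation}
with $0\log0=0$. It is a rearrangement of $\Phi(b,cu)\geq0$ when $b,c,u>0$, and it is immediate otherwise.

\begin{lemma}\label{lem:dual}
Let $q\in\PP$ with $D=D[q]<\infty$. For every measurable $u(x,y)\geq0$ with $\iint g\,u<\infty$,
\begin{equation}\label{dual}
\iint f\log u\leq\frac D2+\iint g\,(u-1).
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=k+\ell$ and $f_\lambda(z)=q(z)q(\lambda-z)$. By the symmetry between $x$ and $k$,
\begin{equation}\label{Dsym}
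\frac D2=\int_0^\infty\!\!\int_0^\lambda\Big(\frac1\lambda\int_0^\lambda\Phi\big(f_\lambda(x),f_\lambda(k)\big)\dd k\Big)\dd x\dd\lambda .
\end{equation}
Jensen's inequality for the average over $k$ gives
\begin{equation}\label{jensen}
\frac D2\geq\int_0^\infty\!\!\int_0^\lambda\Phi\big(f_\lambda(x),g(\lambda)\big)\dd x\dd\lambda=\iint\Phi(f,g).
\end{equation}
Now integrate \eqref{young} with $b=f$ and $c=g$. Its right side is integrable, so the left side of \eqref{dual} is well defined in $[-\infty,\infty)$.
\end{proof}

\subsection{Two test functions}\label{sec:two}

\begin{proposition}\label{prop}
Let $q\in\PP$ satisfy $\int x^2q\leq M$, where $2\leq M<\infty$. Then
\begin{equation}\label{functional}
H[q]\leq\frac{3D[q]}{2a}+aM\qquad\text{for every }0<a\leq\frac2M .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $D=D[q]<\infty$. We estimate the two terms of \eqref{split}.

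\smallskip
\emph{First term.} Let $r=q/m$, with $r=0$ where $m=0$, and choose
\[
u(x,y)=r(x)^{w(y)},\qquad w(y)=\min(ay,1).
\]
We have $w(y)\geq ay-a^2y^2/4$, and both $q$ and $h$ have mean $1$ and second moment at most $M$. Hence
\[
\int w\,h\geq a-\frac{a^2M}4,\qquad\int w\,q\geq a-\frac{a^2M}4\geq\frac a2 .
\]
Since $0\leq w\leq1$, Bernoulli's inequality gives $u-1\leq w(y)\,(r(x)-1)\leq a\,y\,r(x)-w(y)$. Integrating against $g$, and using $\int y\,g(x+y)\dd y=m(x)$, we find
\[
\iint g\,(u-1)\leq a\int m\,r-\int w\,h=a-\int w\,h\leq\frac{a^2M}4 .
\]
On the other hand, $q\log r\geq q-m$, so $\int q\log r\geq0$ by \eqref{m}, and
\[
\iint f\log u=\Big(\int w\,q\Big)\Big(\int q\log r\Big)\geq\frac a2\int q\log\frac qm .
\]
Thus \eqref{dual} yields
\begin{equation}\label{first}
\int q\log\frac qm\leq\frac Da+\frac{aM}2 .
\end{equation}

\emph{Second term.} Choose $u(x,y)=m(x)^a$. By \eqref{m},
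\[
\iint g\,u=-\int m^a\,m'=\frac1{1+a}.
\]
So \eqref{dual} reads $a\int q\log m\leq\frac D2-\frac a{1+a}$, and therefore
\begin{equation}\label{second}
1+\int q\log m\leq\frac D{2a}+\frac a{1+a}\leq\frac D{2a}+\frac{aM}2 .
\end{equation}
Adding \eqref{first} and \eqref{second} gives \eqref{functional}.
\end{proof}

\subsection{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t\geq0$ and write $D=D[q(t)]$. By Corollary \ref{cor:bounds}, inequality \eqref{functional} applies to $q(t)$.

Suppose first that $H[q(0)]<\infty$. If $MD\leq4$, take $a=\sqrt{D/M}$ (or let $a\to0$ if $D=0$) to get $H[q(t)]\leq\frac52\sqrt{MD}$. If $MD>4$, then
\[
H[q(t)]\leq H[q(0)]\leq\tfrac12\,H[q(0)]\,\sqrt{MD}.
\]

If $H[q(0)]=\infty$, the positive part of $q(0)\log q(0)$ is not integrable. Since $q(t)\geq\expo^{-t}q(0)$ by \eqref{duhamel}, the same is true at time $t$. Hence $H[q(t)]=\infty$, and \eqref{functional} forces $D=\infty$.
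\end{proof}

\begin{remark}
Smooth solutions satisfy $\frac{\mathrm d}{\mathrm dt}H=-D/4$ \cite[Proposition 4.1]{CJM}. For such solutions with finite entropy, \eqref{EEP} gives the explicit rate $H[q(t)]\leq4C^2/t$.
\end{remark}

\section{Exponential convergence in relative entropy}\label{sec:expo}

A simulation in \cite[section 4.5]{CJM} suggests that the entropy in fact decays exponentially. We state such a result in section \ref{sec:expostate} and prove it in section \ref{sec:expoproof}.

\subsection{Statement of exponential convergence}\label{sec:expostate}

\begin{theorem}\label{expo}
Let $q$ solve \eqref{PDE} with $q(0)\in\PP$ and $H[q(0)]<\infty$. Assume that for some $\alpha>0$,
\begin{equation}\label{hyp}
\int_0^\infty(\expo^{\alpha x}+x^{-\alpha})\,q(0,x)\dd x<\infty .
\end{equation}
Then there is $\kappa\in(0,1]$ such that, for all $t\geq0$,
\[
H[q(t)]\leq\frac{2+\kappa}{4\kappa}\,D[q(t)]\qquad\text{and}\qquad H[q(t)]\leq\expo^{-\kappa t/(2+\kappa)}\,H[q(0)].
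\]
\end{theorem}

The assumptions hold, for instance, for every bounded $q(0)\in\PP$ with an exponential moment.

\subsection{Proof of exponential convergence}\label{sec:expoproof}

For $0<\kappa\leq1$, consider the densities whose Laplace transform lies below that of the Gamma law with shape $\kappa$ and mean $1$:
\[
\CC_\kappa=\Big\{q\in\PP:\ \int\expo^{sx}q(x)\dd x\leq(1-s/\kappa)^{-\kappa}\ \text{ for all real }s<\kappa\Big\}.
\]
Under \eqref{hyp}, $q(0)$ belongs to some $\CC_\kappa$. This is checked in the appendix.

\begin{lemma}\label{lem:contraction}
If $q\in\CC_\kappa$, then $h\in\CC_\kappa$ and $H[h]\leq\frac2{2+\kappa}\,H[q]$.
\end{lemma}

\begin{proof}
Conditioning on $U=v$ and using the concavity of $z\mapsto z^\kappa$, we have for $s<\kappa$
\[
\int\expo^{sx}h\leq\int_0^1(1-vs/\kappa)^{-2\kappa}\dd v\leq\Big(\int_0^1(1-vs/\kappa)^{-2}\dd v\Big)^\kappa=(1-s/\kappa)^{-\kappa}.
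\]
So $h\in\CC_\kappa$. For the second claim we may assume $H[q]<\infty$, and then $H[h]<\infty$ by Lemma \ref{lem:H}. The function $h$ is continuous and nonincreasing on $(0,\infty)$, so $h$ and $m$ are positive on the same interval. For $x$ in that interval put
\[
\rho(x)=\frac{h(x)}{m(x)},\qquad u(x,y)=\rho(x)^\kappa\,\expo^{\kappa(1-\rho(x))y},
\]
and put $u=1$ elsewhere. Taking $s=\kappa(1-\rho(x))$ above shows that $\int u(x,y)h(y)\dd y\leq1$. Integrating \eqref{young} with $b=g$ and $c=h(x)h(y)$ therefore gives
\[
\iint\Phi\big(g,h(x)h(y)\big)\geq\iint g\log u=\kappa\int\Big(h\log\frac hm+m-h\Big)=\kappa\,H[h].
\]
In the last step we used $\int m=\int h$ and $\int h\log m=\int_0^1\log v\dd v=-1$. The claim follows from \eqref{Htheorem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}]
Choose $\kappa$ with $q(0)\in\CC_\kappa$. This set is convex, and it is closed by the argument of Corollary \ref{cor:bounds}. Lemmas \ref{lem:invariant} and \ref{lem:contraction} show that $q(t)\in\CC_\kappa$ for all $t$, and $H[q(t)]\leq H[q(0)]<\infty$ by Corollary \ref{cor:bounds}. At any time, expanding \eqref{Dsym} gives
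\[
\frac D4=\int q\log q-\int h\log q\geq H[q]-H[h]\geq\frac\kappa{2+\kappa}\,H[q].
\]
Here $h\log q\leq h\log h-h+q$ justifies both the expansion and the first inequality. Next, by \eqref{duhamel} and the convexity of $H$,
\[
\expo^tH[q(t)]\leq H[q(0)]+\frac2{2+\kappa}\int_0^t\expo^sH[q(s)]\dd s ,
\]
and Gronwall's lemma gives the decay.
\end{proof}

\section{Appendix}

\subsection{Comparison with a Gamma law}

\begin{lemma}
If $q(0)\in\PP$ satisfies \eqref{hyp}, then $q(0)\in\CC_\kappa$ for all small enough $\kappa>0$.
\end{lemma}

\begin{proof}
The function $\Lambda(s)=\log\int\expo^{sx}q(0,x)\dd x$ is smooth near $0$, with $\Lambda(0)=0$ and $\Lambda'(0)=1$. So there is $\delta\in(0,1]$ such that $\Lambda(s)\leq s+s^2/(4\delta)$ for $|s|\leq\delta$. If $\kappa\leq\delta$ and $-\delta\leq s<\kappa$, then
\[
-\kappa\log(1-s/\kappa)=s+\int_0^s\frac{v}{\kappa-v}\dd v\geq s+\frac{s^2}{4\delta}\geq\Lambda(s).
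\]
Now let $s\leq-\delta$. Since $z^\alpha\expo^{-z}$ is bounded on $\R_+$, \eqref{hyp} gives $\Lambda(s)\leq C-\alpha\log|s|$. The positive continuous function $-\Lambda(s)/\log(1+|s|)$ is thus bounded below on $(-\infty,-\delta]$ by some $c>0$. For $\kappa$ small enough, independently of $s$,
\[
\kappa\log\Big(1+\frac{|s|}\kappa\Big)\leq\kappa\Big(1+\frac{\log(1/\kappa)}{\log(1+\delta)}\Big)\log(1+|s|)\leq c\log(1+|s|)\leq-\Lambda(s).\qedhere
\]
\end{proof}

\end{document}
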